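\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathsf G}
\newcommand{\ii}{\mathrm i}
\newcommand{\n}{\mathbf n}

\begin{document}
\title[Brownian motion on circle packings]{Uniqueness of Brownian motion on circle packing fractals}
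\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kajino proved that the Apollonian gasket carries, up to a constant factor, exactly one strongly local regular Dirichlet form for which the coordinate functions are harmonic, and he extended the construction of this form to round Sierpi\'nski carpets. We settle the uniqueness problem for every circle packing that is the limit set of a geometrically finite Kleinian group. The form is unique if and only if the limit set contains no round circle other than those of the packing. This condition holds for all of Kajino's carpets and fails for some other carpets. The main tool is a rigidity theorem, valid for every packing of full area, for convex functions that are affine on each disc. For sphere packings in dimension at least three, uniqueness always fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

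In 1988, Barlow and Perkins \cite{BP} studied Brownian motion on the Sierpi\'nski gasket, and in 1989 Barlow and Bass \cite{BB} constructed it on the Sierpi\'nski carpet. Such a construction raises the question whether natural requirements single out the process. This was answered by Sabot \cite{Sabot} in 1997 for nested fractals, and by Barlow, Bass, Kumagai and Teplyaev \cite{BBKT} in 2010 for carpets, which are not finitely ramified. See \cite{CCQ,Yang} for recent work on carpets. These theorems characterize the process by self-similarity or by local symmetries.

The residual set of a circle packing generally has neither. One asks instead for a symmetric diffusion whose two coordinates are local martingales, as they are for planar Brownian motion. In analytic terms, the coordinate functions should be harmonic for the Dirichlet form. This point of view goes back to Kigami \cite{Kigami} in 1993. In 2004, Teplyaev \cite[Theorem 5.17]{Tep} noticed that such a form can be built on the Apollonian gasket. Kajino completed the construction, found the explicit formula \eqref{EK} below, and proved that \emph{no other form has harmonic coordinates}, up to a constant factor; see \cite[Section 3]{Kajino}. His proof goes through the traces of the form on finite sets of tangency points.

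Kajino also carried the formula, and Weyl asymptotics for the eigenvalues, over to a family of Kleinian round Sierpi\'nski carpets \cite[Section 5]{Kajino}. In a round carpet no two circles touch and no finite set disconnects the space, so the proof of uniqueness does not carry over. To our knowledge, uniqueness has not been proved or disproved for any of these carpets. In this paper we

\begin{itemize}
\item give a criterion for uniqueness on an arbitrary circle packing of full area (Theorem \ref{T1});
\item determine exactly when uniqueness holds on the circle packing limit set of a geometrically finite Kleinian group (Theorem \ref{T2}).
\end{itemize}

We now fix the setting. Let $\Omega$ be a domain in $\C=\R^2$. A \emph{packing} of $\Omega$ is a family of pairwise disjoint open discs $D_j=B(c_j,r_j)$, with boundary circles $C_j$, such that each $C_j\cap\Omega$ is non-empty and connected, and
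\[
K:=\Omega\setminus\bigcup_jD_j
\]
has area zero. The discs may touch, and they may protrude from $\Omega$. The points of $K_b:=K\setminus\bigcup_jC_j$ are called \emph{buried}. On $C_j$ let $\n=(z-c_j)/r_j$ and $\tau=\ii\n$ be the unit normal and tangent, and let $\partial_\tau$ be the derivative with respect to arc length. Kajino's measure and energy are
\begin{equation}\label{EK}
\mu:=\sum_jr_j\,\mathcal H^1|_{C_j\cap\Omega},\qquad \E_K(u):=\int(\partial_\tau u)^2\,d\mu .
\end{equation}
Let $\mathcal C_K$ be the set of $u\in C_c(K)$ that are uniform limits on $K$ of functions $\varphi_n\in C_c^\infty(\Omega)$, supported in a common compact subset of $\Omega$, with $\sup_n\E_K(\varphi_n)<\infty$. After passing to convex combinations, $\partial_\tau\varphi_n$ converges in $L^2(\mu)$ to the weak derivative $\partial_\tau u$ along the circles. In particular $\E_K(u)$ is defined. We write $h_1(z)=\re z$ and $h_2(z)=\im z$.

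\begin{definition}[condition $(\mathrm U)$]
Let $m$ be any Radon measure on $K$ with full support. A non-zero, strongly local, regular Dirichlet form $(\E,\F)$ on $L^2(K,m)$ is \emph{harmonic} if $h_1,h_2\in\F_{\rm loc}$ and
\[
\E(h_1,v)=\E(h_2,v)=0\quad\text{for all }v\in\F\cap C_c(K).
\]
It is \emph{canonical} if $\F\cap C_c(K)=\mathcal C_K$ and $\E=a\E_K$ on this space for a constant $a>0$. Condition $(\mathrm U)$ says that every harmonic form on $K$ is canonical.
\end{definition}

The measure $m$ has to be left free, because a time change does not affect harmonicity. No invariance, irreducibility or heat kernel bound is assumed.

\begin{definition}[condition $(\mathrm{NB})$]
A \emph{stress} on $K$ is a Radon measure $A$ on $\Omega$, with values in the non-negative symmetric $2\times2$ matrices, which is concentrated on $K$ and satisfies $\dv A=0$ in $\Omega$ in the sense of distributions. Condition $(\mathrm{NB})$ says that $\tr A(K_b)=0$ for every stress $A$.
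\end{definition}

By Lemmas \ref{L:AK} and \ref{L:forms}, $A_K:=\tau\otimes\tau\,\mu$ is a stress, harmonic forms exist, and the energy measures of $h_1,h_2$ under any harmonic form make up a stress.

\begin{definition}[condition $(\mathrm{FP})$]
A point $x\in K_b$ is \emph{flat} if $\dist(x+te,K)=o(|t|)$ as $t\to0$ for some unit vector $e$. It is \emph{pinched} if for every $\eta>0$ the packing contains two tangent discs $D,D'$ whose radii $r,r'$ and distances $d,d'$ from $x$ satisfy
\begin{equation}\label{pinch}
r'\le r\le\eta,\qquad d\le\eta r',\qquad d'\le\eta d .
\end{equation}
Condition $(\mathrm{FP})$ says that all but countably many flat points are pinched.
\end{definition}

If no two discs touch, $(\mathrm{FP})$ just says that there are at most countably many flat points.

\begin{theorem}\label{T1}
For every packing, a stress $A$ with $\tr A(K_b)=0$ is a constant multiple of $A_K$. Moreover,
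\[
(\mathrm{FP})\Rightarrow(\mathrm{NB})\Leftrightarrow(\mathrm U).
\]
\end{theorem}

Next let $\G\subset\mathrm{PSL}_2(\C)$ be a geometrically finite Kleinian group whose limit set $\Lambda$ has the following property: $\widehat\C\setminus\Lambda$ has infinitely many components, all of them round discs. After conjugating $\G$ by any M\"obius map that sends one component to the exterior of the unit disc $\mathbb D$, the other components form a packing of $\Omega=\mathbb D$ with $K=\Lambda\cap\mathbb D$. We call it a \emph{Kleinian packing}. A circle is \emph{peripheral} if it bounds a component of $\widehat\C\setminus\Lambda$.

\begin{definition}[condition $(\mathrm{PC})$]
Condition $(\mathrm{PC})$ says that every round circle contained in $\Lambda$ is peripheral.
\end{definition}

\begin{theorem}\label{T2}
For every Kleinian packing,
\[
(\mathrm{PC})\Leftrightarrow(\mathrm{FP})\Leftrightarrow(\mathrm{NB})\Leftrightarrow(\mathrm U).
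\]
\end{theorem}

Both theorems are proved at the end of Section \ref{S:dom}. The main steps are
\begin{align*}
\tr A(K_b)=0&\ \Rightarrow\ A=aA_K&&\text{(Section \ref{S:rig})},\\
(\mathrm{PC})\Rightarrow(\mathrm{FP})&\ \Rightarrow\ (\mathrm{NB})&&\text{(Section \ref{S:bur})},\\
A=aA_K&\ \Rightarrow\ \text{the form is canonical}&&\text{(Section \ref{S:dom})}.
\end{align*}

In Section \ref{S:ex} we verify $(\mathrm{PC})$ for all of Kajino's carpets, so uniqueness holds on each of them. We also give Kleinian round carpets on which it fails, and show that it fails for every sphere packing of full volume in dimension $n\ge3$. A non-peripheral circle in $\Lambda$ bounds a geodesic plane in the interior of the convex hull of $\Lambda$; such planes are studied in \cite{MMO}. Thus uniqueness of the diffusion is decided by the geodesic planes in the convex core of $\mathbb H^3/\G$. We do not classify the harmonic forms when $(\mathrm{PC})$ fails, and we do not discuss boundary conditions on $\partial\Omega$.

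The proof has three ingredients.

\begin{enumerate}
\item Locally, a stress is the cofactor matrix of the Hessian of a convex function $\psi$ that is affine on each disc. We count the solutions of $q(z)\in\partial\psi(z)$ for quadratic polynomials $q$, and find that every disc contributes a non-negative index. This forces the limit of $\nabla\psi$ along small discs to be complex differentiable on $K$ with a real derivative, which is then constant.
\item At almost every buried point that carries stress, the inverse of $\mathrm{id}+\partial\psi$ has a derivative of rank one. Such a point is flat and not pinched. Under $(\mathrm{PC})$, rescaling by elements of $\G$ leaves only countably many such points.
\item To identify the domain, we approximate by a partition of unity whose scale is the distance to the \emph{second} nearest large disc. This requires no separation of the circles.
\end{enumerate}

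The index argument is an infinitesimal version of the fixed point method of He and Schramm \cite{HS1,HS2}. Merenkov \cite{Mer} showed that quasisymmetric maps between relative Schottky sets of area zero are conformal with locally Lipschitz derivative, and Lemma \ref{L:F} is a linear counterpart of his theorem; see also \cite{BKM}. We parametrize the graph of $\partial\psi$ by Minty's method, as in \cite{AA}. The known results that we use are stated in the Appendix.

\section{Stresses and convex potentials}

In this section we relate harmonic forms to stresses, and stresses to convex functions. Two elementary facts will be used throughout.

First, a bounded set meets only finitely many discs of radius larger than a given $\varepsilon>0$, and $\sum r_j^2<\infty$ over the discs that it meets. In particular $\mu$ is a Radon measure.

Second, \emph{every point of $K$ is a limit of discs whose radii tend to zero}. Otherwise a small ball about the point would be covered by the closed discs that contain the point. There are at most two of these, and they do not cover such a ball. In particular $\mu$ has support $K$.

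\begin{lemma}\label{L:AK}
Let $T:=\sum_jc_j1_{D_j}$. Then $A_K=\cof DT$ in $\Omega$, and $A_K$ is a stress.
\end{lemma}

\begin{proof}
Almost everywhere in $\Omega$ we have $T=z-\sum_j(z-c_j)1_{D_j}$. The derivative of $(z-c_j)1_{D_j}$ is $I1_{D_j}\,dx-r_j\,\n\otimes\n\,\mathcal H^1|_{C_j}$. Since $K$ has area zero, $DT=\n\otimes\n\,\mu$. The cofactor matrix of a derivative is divergence free.
\end{proof}

We denote energy measures by $\Gamma\langle u,v\rangle$, normalized so that $\E(u,v)=\int d\Gamma\langle u,v\rangle$.

\begin{lemma}\label{L:forms}
For a harmonic form $(\E,\F)$, the matrix $A:=(\Gamma\langle h_k,h_l\rangle)_{k,l}$ is a stress. Every $\varphi\in C_c^\infty(\Omega)$ restricts to an element of $\F$, and
\begin{equation}\label{EA}
\E(\varphi,\varphi)=\int\langle\nabla\varphi,dA\,\nabla\varphi\rangle .
\end{equation}
Conversely, every stress with support $K$ belongs to a harmonic form. The stress of a canonical form is a multiple of $A_K$.
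\end{lemma}

\begin{proof}
The chain rule (A3) gives $\varphi|_K\in\F$, the identity \eqref{EA}, and $\int dA\,\nabla\varphi=(\E(\varphi,h_k))_k=0$. Energy measures of smooth functions are determined by the values of $\E$ on smooth functions, which gives the last assertion.

Conversely, let $A$ be a stress with support $K$. Put $m=\tr A$ and $\mathcal L\varphi=\tr\big(\frac{dA}{dm}D^2\varphi\big)$. As $\dv A=0$, the bilinear form given by \eqref{EA} equals $-\int\varphi'\mathcal L\varphi\,dm$. It is therefore well defined and closable in $L^2(K,m)$. It is Markovian and strongly local on the algebra $C_c^\infty(\Omega)|_K$, so by (A3) its closure is a strongly local regular Dirichlet form, with stress $A$. If $v\in\F\cap C_c(K)$ and $\varphi\in C_c^\infty(\Omega)$ equals $h_k$ near $\supp v$, then $\E(h_k,v)=-\int v\mathcal L\varphi\,dm=0$.
\end{proof}

Now fix a stress $A$, a point $z_0\in K$, and balls
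\[
B':=B(z_0,R),\qquad B:=B(z_0,2R),\qquad\overline B\subset\Omega .
\]
Since $A$ is symmetric and divergence free, $A=\cof D^2\psi$ near $\overline B$ for some distribution $\psi$, the Airy potential. As $A\ge0$, $\psi$ is a convex function. We extend $\psi|_B$ to a convex function on $\C$ with Lipschitz constant $L$, as the supremum of its supporting affine functions. For each disc that meets $B$, the function $\psi$ is affine on $D_j\cap B$; let $p_j$ be its gradient there.

If $x\in B$ and $p\in\partial\psi(x)$, monotonicity of the subdifferential gives
\begin{equation}\label{mono}
\langle p-p_j,x-z\rangle\ge0\quad\text{for all }z\in\overline{D_j\cap B}.
\end{equation}
Letting $z$ approach $x\in C_j$ from all inward directions, we get
\begin{equation}\label{normal}
\partial\psi(x)\subset p_j+[0,\infty)(x-c_j)\quad\text{for }x\in C_j\cap B .
\end{equation}
Let
\[
X:=(\mathrm{id}+\partial\psi)^{-1},\qquad P:=\mathrm{id}-X,\qquad S:=DX .
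\]
By (A1), $X$ and $P$ are $1$-Lipschitz, $P(y)\in\partial\psi(X(y))$, $|P|\le L$, and $S$ is symmetric with $0\le S\le I$. On $X^{-1}(D_j\cap B)=(D_j\cap B)+p_j$, the map $X$ is the translation by $-p_j$.

\begin{lemma}\label{L:S}
We have $\det S=0$ almost everywhere on $X^{-1}(K\cap B)$, and
\[
\tr A(E)=\int_{X^{-1}(E)}\tr S\,dy\quad\text{for every Borel set }E\subset K\cap B .
\]
\end{lemma}

\begin{proof}
For almost every $x$ the set $X^{-1}(x)=x+\partial\psi(x)$ is a single point. By the area formula, $X$ pushes $\det S\,dy$ forward to Lebesgue measure, which gives the first assertion. For $\varphi\in C_c^\infty(B)$, using $\dv\cof S=0$,
\begin{align*}
\int\varphi\,d\Delta\psi&=-\int\langle\nabla\varphi(X),P\rangle\det S\,dy=-\int\langle\cof S\,\nabla(\varphi\circ X),P\rangle\,dy\\
&=\int\varphi(X)\tr\big(\cof S\,(I-S)\big)\,dy=\int\varphi(X)(\tr S-2\det S)\,dy .
\end{align*}
Since $\Delta\psi=\tr A$ in $B$, the second assertion follows.
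\end{proof}

\section{Rigidity of stresses carried by the circles}\label{S:rig}

This section is devoted to the first assertion of Theorem \ref{T1}. We assume that $\tr A(K_b)=0$. By Lemma \ref{L:S},
\begin{equation}\label{S0}
S=0\quad\text{almost everywhere on }X^{-1}(K_b\cap B).
\end{equation}

Let $\mathcal P$ be the space of complex polynomials $q$ of degree at most two, and let $b=b(q)$ be the coefficient of $z^2$. We call $q$ \emph{admissible} if $b\ne0$ and $|q|>L$ on $\C\setminus B$. This is an open condition in $\mathcal P$. We say that $q$ \emph{marks} a disc $D_j$ that meets $B$ if
\begin{equation}\label{mark}
|q(c_j)-\bar b\,r_j^2-p_j|<r_j\,|\im q'(c_j)| .
\end{equation}

\begin{lemma}[the index inequality]\label{L:ind}
An admissible polynomial marks at most two discs.
\end{lemma}

\begin{proof}
Let $q$ be admissible and put $\Phi:=q\circ X-P$ on the bounded open set $V:=X^{-1}(B)$. We count the solutions of $\Phi(y)=w$ for a generic small $w$.

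\emph{Step $1$: the degree.} On $\partial V$ we have $X\in\partial B$, so $|q\circ X|>L\ge|P|$ there. By homotopy invariance, $\deg(\Phi,V,w)=\deg(q\circ X,V,w)$ for small $w$. For almost every $w$, the roots of $q=w$ are points of differentiability of $\psi$, so $q\circ X=w$ has at most two solutions. By (A2), for almost every small $w$ the set $\Phi^{-1}(w)\cap V$ is finite, avoids any null set chosen in advance, and
\begin{equation}\label{deg}
\sum_{y\in V,\ \Phi(y)=w}\sgn\det D\Phi(y)\le2 .
\end{equation}
By \eqref{normal}, the $X$-preimages of the countably many tangency points form a null set, so we may ignore them. By \eqref{S0}, we may assume that $D\Phi=-I$ at each solution with $X(y)\in K_b$. These solutions count positively. Hence $\sum_jN_j\le2$, where $N_j$ is the part of the sum \eqref{deg} with $X(y)\in\overline{D_j}$.

\emph{Step $2$: the contribution of one disc.} Fix a disc that meets $B$, and write $c,r,p$ for $c_j,r_j,p_j$. Put
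\[
g(\theta):=\frac{q(c+re^{\ii\theta})-p-w}{re^{\ii\theta}}=\frac{q(c)-p-w}{r}\,e^{-\ii\theta}+q'(c)+br\,e^{\ii\theta}.
\]
Then
\begin{equation}\label{img}
\im g(\theta)=\im q'(c)+r^{-1}\im\big((q(c)-\bar br^2-p-w)e^{-\ii\theta}\big).
\end{equation}
For almost every $w$, and all $j$ at once, $g$ does not vanish, and $\im g$ has either no zeros or two simple zeros, at which its derivative has opposite signs. Let $\Theta$ be the set of $\theta\in[0,2\pi)$ at which $g(\theta)$ is real and positive.

The solutions with $X(y)\in D_j$ correspond to the roots of $q=p+w$ in $D_j$. Indeed, all these roots lie in $B$, because $q$ is admissible and $w$ is small. The Jacobian at such a solution is $|q'|^2>0$. By the argument principle, their number is one plus the winding number of $g$ about $0$, that is,
\begin{equation}\label{in}
1+\sum_{\theta\in\Theta}\sgn\im g'(\theta).
\end{equation}

If $X(y)=c+re^{\ii\theta}\in C_j\cap B$, then \eqref{normal} gives $y=c+p+(1+s)re^{\ii\theta}$ with $s\ge0$, and
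\[
\Phi(y)-w=re^{\ii\theta}\,(g(\theta)-s).
\]
Thus on $X^{-1}(C_j\cap B)$ the map $\Phi$ coincides with a smooth function of the positively oriented coordinates $(s,\theta)$, and the two have the same derivative almost everywhere on this set. At a solution, $s=g(\theta)$, so $\theta\in\Theta$, and the Jacobian in these coordinates is $-r^2\im g'(\theta)$. Each $\theta\in\Theta$ gives at most one solution, and such a solution cancels the corresponding term of \eqref{in}. Therefore
\[
N_j=1+\sum_{\theta\in\Theta'}\sgn\im g'(\theta)\quad\text{for some }\Theta'\subset\Theta .
\]
At most one term is negative, so $N_j\ge0$.

\emph{Step $3$.} If $q$ marks $D_j$ and $w$ is small, then $\im g$ has no zeros by \eqref{img}, and $N_j=1$. Three marked discs would therefore contradict $\sum_jN_j\le2$.
\end{proof}

Let $\mathcal G$ be the set of pairs $(z,p)$, $z\in K\cap B'$, that are limits of pairs $(c_{j_n},p_{j_n})$ with $r_{j_n}\to0$. Every $z\in K\cap B'$ occurs in such a pair. Since $\partial\psi$ has closed graph, $p\in\partial\psi(z)$ for $(z,p)\in\mathcal G$.

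\begin{lemma}\label{L:three}
Let $(z_k,w_k)\in\mathcal G$, $k=1,2,3$, with $z_1,z_2,z_3$ not collinear. Then the polynomial $q\in\mathcal P$ with $q(z_k)=w_k$ is not admissible.
\end{lemma}

\begin{proof}
Suppose that $q$ is admissible. Choose discs with centres $c_k^n\to z_k$, radii $r_k^n\to0$ and gradients $p_k^n\to w_k$. The real-linear maps
\[
\mathcal T_n:\mathcal P\to\C^3,\qquad\mathcal T_nf:=\big(f(c_k^n)-\overline{b(f)}\,(r_k^n)^2\big)_{k=1,2,3},
\]
converge to the isomorphism $f\mapsto(f(z_k))_k$. Hence $q_n:=\mathcal T_n^{-1}(p_1^n,p_2^n,p_3^n)$ converges to $q$ and is admissible for large $n$. For $q_n$ the left side of \eqref{mark} vanishes at all three discs. The set $\{\im q_n'=0\}$ is a line, so it misses one of the three centres. Passing to a subsequence and relabelling, we may assume that $q_n$ marks the third disc.

Let $e(z):=\ii(z-z_1)(z-z_2)/(z_1-z_2)$ and $e_n:=\mathcal T_n^{-1}(0,0,e(z_3))$. Then $e_n\to e$. Since $e'(z_1)=\ii$ and $e'(z_2)=-\ii$, we have $\im e_n'(c_k^n)\neq0$ for $k=1,2$ and large $n$. Fix such an $n$. For small $\varepsilon>0$ the polynomial $q_n+\varepsilon e_n$ is admissible and still marks the third disc. At the first two discs the left side of \eqref{mark} is zero and the right side is positive. This contradicts Lemma \ref{L:ind}.
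\end{proof}

\begin{lemma}\label{L:F}
The set $\mathcal G$ is the graph of a Lipschitz function $F:K\cap B'\to\C$. The complex derivative
\[
F'(z):=\lim_{K\ni z'\to z}\frac{F(z')-F(z)}{z'-z}
\]
exists at every point of $K\cap B'$, and $F'$ is Lipschitz.
\end{lemma}

\begin{proof}
In the situation of Lemma \ref{L:three}, put $t_{kl}:=(w_k-w_l)/(z_k-z_l)$. Then
\[
q(z)=w_1+t_{13}(z-z_1)+b(z-z_1)(z-z_3),\qquad b=\frac{t_{12}-t_{13}}{z_2-z_3}.
\]
Either $b=0$, or $|q(z)|\le L$ at some $z\notin B$. Since $|z-z_k|\ge R$ for such $z$, in both cases
\begin{equation}\label{b}
|b|\le 2L/R^2+|t_{13}|/R .
\end{equation}

Fix four points on a circle $C_j\subset B'$, and let $2\eta$ be their least mutual distance. Given two pairs in $\mathcal G$ with $z_1\ne z_2$, one of the four points, say $z_3$, lies off the line through $z_1,z_2$ and satisfies $|z_3-z_1|\ge\eta$. Then $|t_{13}|\le2L/\eta$. By \eqref{b}, $t_{12}=t_{13}+b(z_2-z_3)$ is bounded independently of the two pairs. As $K$ has no isolated points, $\mathcal G$ is the graph of a Lipschitz function $F$.

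Now \eqref{b} gives a constant $M$ such that
\[
|t_{12}-t_{13}|\le M|z_2-z_3|
\]
for all non-collinear triples. Every point of $K$ is a limit of points of $K$ lying off a given line, so by continuity this holds for all triples of distinct points. Hence $F'(z_1)$ exists and $|t_{12}-F'(z_1)|\le M|z_1-z_2|$. Since $t_{12}=t_{21}$, the function $F'$ is $2M$-Lipschitz.
\end{proof}

\begin{proposition}\label{P:rig}
If $\tr A(K_b)=0$, then $A=aA_K$ for a constant $a\ge0$.
\end{proposition}

\begin{proof}
We first note that a Lipschitz function on $K\cap B'$ that is constant on each arc $C_j\cap B'$ is constant. Indeed, extend it to $D_j\cap B'$ by its value on that arc. A segment that leaves $D_j$ does so through $C_j$, so the extension is Lipschitz on $B'$. Its gradient vanishes off the null set $K$.

By \eqref{normal}, on $C_j\cap B'$ we have $F(z)=p_j+s_j(\theta)(z-c_j)$, where $z=c_j+r_je^{\ii\theta}$ and $s_j$ is real. Differentiating in $\theta$ gives
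\[
F'(z)=s_j(\theta)-\ii s_j'(\theta).
\]
If $C_j\subset B'$, then $s_j$ has a critical point, so $\im F'$ vanishes somewhere on $C_j$. Such circles shrink to every point of $K\cap B'$, and $F'$ is continuous. Hence $\im F'\equiv0$. It follows that on each arc $C_j\cap B'$ the function $s_j$ is constant and equal to $F'$. By the first paragraph, $F'$ is a constant $a\geq 0$.

The Lipschitz function $F(z)-az$ equals $p_j-ac_j$ on $C_j\cap B'$, so it is constant as well. Thus $\nabla\psi-aT$ is constant almost everywhere in $B'$, and $A=aA_K$ in $B'$ by Lemma \ref{L:AK}.

We have obtained a locally constant function $a$ on $K$. It is constant on each connected set $C_j\cap\Omega$. Extending it to $D_j\cap\Omega$ by this value gives a locally constant function on the domain $\Omega$. So $a$ is constant.
\end{proof}

\section{Stress at buried points}\label{S:bur}

In this section we prove the implications $(\mathrm{PC})\Rightarrow(\mathrm{FP})\Rightarrow(\mathrm{NB})$.

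\begin{proposition}\label{P:FP}
For every packing, $(\mathrm{FP})\Rightarrow(\mathrm{NB})$.
\end{proposition}

\begin{proof}
Let $A$ be a stress, and keep the notation of Lemma \ref{L:S}. Let $y$ be a point of differentiability of $X$ such that $x:=X(y)\in K_b\cap B$ and
\[
S(y)=s\,e\otimes e,\qquad s>0,\quad|e|=1 .
\]
We show that $x$ is flat and not pinched. This suffices. Indeed, by $(\mathrm{FP})$ all such $y$ are then mapped into a countable set, and $S=0$ almost everywhere on the preimage of a point. So $S=0$ almost everywhere on $X^{-1}(K_b\cap B)$, and Lemma \ref{L:S} gives $\tr A(K_b\cap B)=0$.

The image of $B(y,t)$ under $X$ lies in a strip of width $o(t)$. Consequently:
\begin{itemize}
\item[$(*)$] there is no sequence of balls $B(y_n,\rho_n)$, with $\rho_n\to0$ and $|y_n-y|=O(\rho_n)$, on each of which $X$ is a translation.
\end{itemize}
Put $y(t):=y+te/s$, so that $X(y(t))=x+te+o(|t|)$.

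\emph{Step $1$: $x$ is flat.} Suppose that $\dist(x+t_ne,K)\ge2\eta|t_n|$ for some $\eta>0$ and non-zero $t_n\to0$. For large $n$, the ball of radius $\eta|t_n|$ about $X(y(t_n))$ lies in some $D_j\cap B$. Then $X$ is a translation on $B(y(t_n),\eta|t_n|)$, contrary to $(*)$.

\emph{Step $2$: $x$ is not pinched.} Suppose that $D,D'$ satisfy \eqref{pinch} with $\eta\to0$; all asymptotic notation refers to this limit. Both discs lie in $B$ eventually. Let $c,c'$ be their centres and $p,p'$ the gradients of $\psi$ on them. By $(*)$,
\begin{equation}\label{far}
|y-c-p|/r\to\infty,\qquad|y-c'-p'|/r'\to\infty .
\end{equation}
Since $X^{-1}(D)=D+p$, $X^{-1}(D')=D'+p'$ and $r'\le r$, it follows that
\begin{equation}\label{avoid}
X(y(t))\notin D\cup D'\quad\text{for }|t|\le r'.
\end{equation}

Choose coordinates in which $c'=\ii r'$ and $c=-\ii r$, so that the discs touch at $0$. Write $x=x_1+\ii x_2$. Then
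\[
|x|^2-2r'x_2=d'(2r'+d'),\qquad|x|^2+2rx_2=d(2r+d).
\]
The first identity gives $2x_2\le|x|^2/r'$, and then the second gives $d\le|x|^2/r'$. For small $\eta$, the first identity now yields
\[
|x|^2/r'\le2x_2+3d'\le2x_2+|x|^2/(2r').
\]
Also $x_2\le d$, since $D$ lies in the lower half-plane. Hence
\begin{equation}\label{cusp}
0<|x|^2\le4r'x_2,\qquad|x|=o(r').
\end{equation}

The points $X(y(\pm r'))=\pm r'e+o(r')$ are not in $D'$. This forces $|\im e|\le\frac12+o(1)$, so $|\re e|\ge\frac12$ eventually. The real part of $X(y(t))$ therefore has opposite signs at $t=\pm4|x|$, and it vanishes at some $t$ with $|t|\le4|x|$. For this $t$ we have $|X(y(t))|=o(r')$, so \eqref{avoid} forces $X(y(t))=0$. By \eqref{normal}, $P(y(t))-p'$ is purely imaginary. Writing $P(y)-p'=\alpha+\ii\beta$, we conclude that
\[
|\alpha|\le|P(y)-P(y(t))|\le4|x|/s .
\]
Apply \eqref{mono} to $D'$, with $z=0$ if $\beta<0$ and with $z=2\ii r'$ if $\beta\ge0$. In both cases $|\beta|x_2\le|\alpha||x_1|$. By \eqref{cusp}, $|\beta|\le16r'/s$. Therefore
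\[
|y-c'-p'|\le|x-c'|+|\alpha|+|\beta|=O(r'),
\]
which contradicts \eqref{far}.
\end{proof}

We turn to Kleinian packings. If $D$ is a component of $\widehat\C\setminus\Lambda$, let $\G_D$ be its stabilizer and $D^*:=\widehat\C\setminus\overline D$.

\begin{lemma}\label{L:cpt}
The quotient $(\Lambda\cap D^*)/\G_D$ is compact.
\end{lemma}

\begin{proof}
By (A4) and reflection in $\partial D$, the quotient $D^*/\G_D$ consists of a compact part and finitely many cusps. It suffices to show that $\Lambda$ misses a horodisc in $D^*$ at each parabolic fixed point $\xi$ of $\G_D$. Move $\xi$ to $\infty$ and $D$ to the lower half-plane. A translation in $\G$ maps $D$ to a component that meets $D$, hence to $D$ itself. So it is horizontal. By (A4), the translations in $\G$ act cocompactly on $\Lambda\setminus\{\infty\}$. Thus this set lies in a horizontal strip.
\end{proof}

\begin{proposition}\label{P:PC}
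For every Kleinian packing, $(\mathrm{PC})\Rightarrow(\mathrm{FP})$.
\end{proposition}

\begin{proof}
By (A4) it suffices to show that a flat point $x$ that is a conical limit point is pinched. Let $e$ be its direction of flatness. For a disc $D$ of the packing, write $r(D)$ for its radius and $d(D):=\dist(x,D)>0$. There are finitely many discs of radius above any given bound, so $d(D_n)/r(D_n)\to0$ implies $r(D_n)\to0$.

\emph{Step $1$: rescaling.} Suppose that $t_n\to0$ and $\gamma_n\in\G$ are such that the maps
\begin{equation}\label{gn}
g_n(z):=(\gamma_n(z)-x)/t_n
\end{equation}
converge to a M\"obius map $g$. Then $(\Lambda-x)/t_n=g_n\Lambda\to g\Lambda$. By flatness, $g\Lambda$ contains the circle $\R e\cup\{\infty\}$. By $(\mathrm{PC})$, there is a component $E$ of $\widehat\C\setminus\Lambda$ such that $gE$ is a half-plane bounded by $\R e$. As $g_nE\to gE$, the sets $\gamma_nE$ are, for large $n$, discs of the packing with
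\begin{equation}\label{En}
d(\gamma_nE)=o(t_n),\qquad t_n=o(r(\gamma_nE)).
\end{equation}
Since $x$ is conical, a convergent sequence \eqref{gn} exists. Hence there are discs $D$ with arbitrarily small ratio $d(D)/r(D)$.

\emph{Step $2$.} We claim that for each $\eta\in(0,1)$ there is $\varepsilon>0$ with the following property. Every disc $D$ with $d(D)\le\varepsilon r(D)$ has $r(D)\le\eta$, and it touches a disc $D'$ with
\begin{equation}\label{next}
d(D')\le\eta\,d(D),\qquad d(D)\le\eta\,r(D').
\end{equation}
It is enough to find such discs $D'_n$ along a subsequence of any sequence $D_n$ with $d(D_n)/r(D_n)\to0$. Put $t_n:=d(D_n)$. By (A4) and Lemma \ref{L:cpt}, after passing to a subsequence, $D_n=\gamma_nD$ for a fixed component $D$, and $\gamma_n^{-1}x$ converges to a point of $D^*$. We may also assume that $(D_n-x)/t_n$ converges to a half-plane $H$ at distance $1$ from $0$.

The map $g_n$ in \eqref{gn} sends $D$ to $(D_n-x)/t_n$ and $\gamma_n^{-1}x$ to $0$. These data determine a M\"obius map up to a rotation of $D^*$ about $\gamma_n^{-1}x$. So a subsequence of $g_n$ converges to a M\"obius map $g$ with $gD=H$. Let $E$ be as in Step 1. The half-planes $gE$ and $gD$ are different, hence disjoint, hence tangent at $\infty$. Thus $D_n':=\gamma_nE$ touches $D_n$, and \eqref{En} gives \eqref{next}.

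\emph{Step $3$.} Given $\eta$, take a disc $D$ with $d(D)\le\varepsilon r(D)$, and $D'$ as in \eqref{next}. If $r(D')>r(D)$, then also $d(D')\le\varepsilon r(D')$, and we repeat the construction with $D'$ in place of $D$. The radii cannot increase forever. So we reach a pair with $r(D')\le r(D)$, and this pair satisfies \eqref{pinch}.
\end{proof}

\section{The domain, and proofs of the main theorems}\label{S:dom}

The stress determines a harmonic form on smooth functions. In this section we show that, when the stress is $aA_K$, it determines the form on all of $\F\cap C_c(K)$.

\begin{proposition}\label{P:HW}
Let $u\in C_c(K)$, and let $g\in L^2(\mu)$ have compact support in $K$. If
\begin{equation}\label{weak}
\int(u\,\partial_\tau\varphi+g\varphi)\,\tau\,d\mu=0\quad\text{for all }\varphi\in C_c^\infty(\Omega),
\end{equation}
then $u\in\mathcal C_K$.
\end{proposition}

\begin{proof}
Let $\Omega_0\Subset\Omega$ be an open set containing the supports of $u$ and $g$. We keep only the discs that meet $\Omega_0$, define $\mu$ by \eqref{EK} on their full circles, and extend $u$ and $g$ by zero. Then $\mu$ is finite, and \eqref{weak} holds for all $\varphi\in C^\infty(\C)$. Below, $M$ denotes absolute constants.

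\emph{Step $1$: a partition of unity.} Fix $\varepsilon>0$. Call a disc \emph{large} if $r_j>\varepsilon$ and \emph{small} otherwise. Let $\mu_\varepsilon$ be the part of $\mu$ on small circles; then $\mu_\varepsilon(\C)\to0$ as $\varepsilon\to0$. Let $\sigma(z)$ be the minimum of $\varepsilon$ and the second smallest of the distances from $z$ to the large discs, with $\sigma=\varepsilon$ if there are fewer than two. The function $\sigma$ is $1$-Lipschitz. Its zero set $Z$ is the finite set of tangency points of large discs. We have
\begin{equation}\label{3disc}
r_j\le10\,\sigma(z)\quad\text{if $D_j$ is small and }z\in C_j .
\end{equation}
Otherwise $D_j$ and two large discs would contain three disjoint discs of radius $r_j$ with centres in $B(z,1.1r_j)$. This is impossible, since $1.1\sqrt3<2$.

Take the balls $B_\alpha=B(z_\alpha,\rho_\alpha)$, $\rho_\alpha=\sigma(z_\alpha)/100$, and the partition of unity $\chi_\alpha$ on $\C\setminus Z$ given by (A5). Each $5B_\alpha$ meets at most one large circle. By \eqref{3disc} and comparison of areas,
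\begin{equation}\label{small}
\mu_\varepsilon(B_\alpha)\le M\rho_\alpha^2,\qquad\mu_\varepsilon(B(\xi,\delta))\le M\delta^2\quad(\xi\in Z,\ \delta>0).
\end{equation}

\emph{Step $2$: $\partial_\tau u=g$ weakly on each circle.} Fix $C=C_k$ and let $\varepsilon<r_k$. Let $\chi$ be the sum of the $\chi_\alpha$ with $B_\alpha\cap C\ne\emptyset$. Off $Z$, the function $\chi$ equals $1$ on $C$ and $0$ on the other large circles. It vanishes at distance more than $\varepsilon$ from $C$. By \eqref{small} and the bounded overlap of the balls $2B_\alpha$,
\[
\int|\nabla\chi|\,d\mu_\varepsilon\le M\sum_{B_\alpha\cap C\neq\emptyset}\rho_\alpha\le Mr_k .
\]
So the complex measures $\nu_\varepsilon:=\partial_\tau\chi\,\tau\,\mu_\varepsilon$ converge weakly, along a sequence $\varepsilon\to0$, to a measure $\nu$ on $C$.

Let $f\in C_c^\infty(\Omega_0)$. Let $\zeta_\delta$ be a smooth function with values in $[0,1]$ that vanishes near $Z$, equals $1$ outside the $\delta$-neighbourhood of $Z$, and satisfies $|\nabla\zeta_\delta|\le M/\delta$. Use $\varphi=f\chi\zeta_\delta$ in \eqref{weak} and let $\delta\to0$. The terms containing $\partial_\tau\zeta_\delta$ tend to zero. On the small circles this follows from \eqref{small}. On $C$ it holds because $uf\tau$ is continuous, while on each arc $C\cap B(\xi,\delta)$ the function $\partial_\tau\zeta_\delta$ has integral zero and bounded $L^1$ norm. We obtain
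\[
\int_C(u\,\partial_\tau f+gf)\tau\,d\mu+\int\chi\,(u\,\partial_\tau f+gf)\tau\,d\mu_\varepsilon+\int uf\,d\nu_\varepsilon=0 .
\]
Letting $\varepsilon\to0$ along the sequence gives
\begin{equation}\label{nu}
\int_C(u\,\partial_\tau f+gf)\tau\,d\mu+\int uf\,d\nu=0 .
\end{equation}
Since $\dv A_K=0$, the same computation applies to $u=1$, $g=0$. It shows that $\nu=(\partial_\tau\tau)\,\mu$ on $C\cap\Omega_0$. Hence \eqref{nu} reads
\[
\int_C\big(u\,\partial_\tau(f\tau)+gf\tau\big)\,d\mu=0 .
\]
As $f$ is arbitrary, and may be complex valued, $\partial_\tau u=g$ on $C$.

\emph{Step $3$: extension to the plane.} Extend $u$ harmonically into each disc. By the maximum principle we get a continuous function $U$ on $\C$ with compact support. Fourier series give
\[
\int_{D_j}|\nabla U|^2\,dx\le\int_0^{2\pi}(\partial_\theta u)^2\,d\theta=\int_{C_j}g^2\,d\mu .
\]
By Step 2 and the identity $r_j\partial_\tau\tau=-\n$, for smooth $\varphi$ we have
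\[
\int_{C_j}(u\,\partial_\tau\varphi+g\varphi)\tau\,d\mu=\int_{C_j}u\varphi\,\n\,d\mathcal H^1=\int_{D_j}(U\nabla\varphi+\varphi\nabla U)\,dx .
\]
Sum over $j$ and use \eqref{weak}. Since $U=0$ almost everywhere outside the discs, we find that $U\in W^{1,2}(\C)$ and $\int|\nabla U|^2\le\int g^2\,d\mu$.

\emph{Step $4$: approximation.} If $B_\alpha$ meets a large circle, let $a_\alpha$ be the value of $u$ at some point of the intersection. Otherwise let $a_\alpha$ be the mean of $U$ over $B_\alpha$. Put $v:=\sum_\alpha a_\alpha\chi_\alpha$ off $Z$ and $v:=U$ on $Z$. The radii of the balls containing a point $z$ are at most $\sigma(z)/99$. Hence $v$ is continuous on $\C$ and smooth off $Z$, and $v\to U$ uniformly as $\varepsilon\to0$. For $z\in B_\alpha$,
\begin{equation}\label{grad}
|\nabla v(z)|\le M\rho_\alpha^{-1}\max\{|a_\beta-a_\alpha|:z\in B_\beta\}.
\end{equation}

If $z$ lies on a large circle $C$, all the numbers $a_\beta$ in \eqref{grad} are values of $u$ on the arc $C\cap5B_\alpha$. By Step 2,
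\[
|\nabla v(z)|^2\le M\rho_\alpha^{-1}\int_{C\cap5B_\alpha}g^2\,d\mathcal H^1 .
\]
Summing over $\alpha$ gives $\int_C|\nabla v|^2d\mu\le M\int_Cg^2d\mu$.

For the small circles, let $B_\beta$ meet $B_\alpha$; then $2B_\beta\subset5B_\alpha$. If $B_\beta$ meets a large circle $C$, whose radius exceeds $\rho_\beta$, then $a_\beta$ differs from the mean of $u$ over $C\cap2B_\beta$ by at most $M(\int_{C\cap2B_\beta}g^2d\mu)^{1/2}$. Together with (A6) and the Poincar\'e inequality, this gives in all cases
\[
|a_\beta-a_\alpha|^2\le M\int_{5B_\alpha}|\nabla U|^2\,dx+M\int_{5B_\alpha}g^2\,d\mu .
\]
By \eqref{grad}, \eqref{small}, bounded overlap and Step 3, we get $\int|\nabla v|^2d\mu_\varepsilon\le M\int g^2d\mu$.

Finally, choose a smooth $\lambda:\R\to\R$ with $0\le\lambda'\le1$ and $|\lambda(t)-t|\le\varepsilon$ that is constant near each of the finitely many values in $v(Z)$. Then $\lambda\circ v$ is smooth on $\C$. Fix $\zeta\in C_c^\infty(\Omega_0)$ equal to $1$ on $\supp u$. As $\varepsilon\to0$, the functions $\zeta\cdot(\lambda\circ v)$ converge to $u$ uniformly on $K$ and have bounded energy $\E_K$. Thus $u\in\mathcal C_K$.
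\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The first assertion is Proposition \ref{P:rig}, and $(\mathrm{FP})\Rightarrow(\mathrm{NB})$ is Proposition \ref{P:FP}.

Assume $(\mathrm{NB})$, and let $(\E,\F)$ be a harmonic form. Its stress is $aA_K$ by Proposition \ref{P:rig}. By \eqref{EA}, $\E=a\E_K$ on $C_c^\infty(\Omega)|_K$. Since $\E$ is closed, $\mathcal C_K\subset\F$ and $\E=a\E_K$ on $\mathcal C_K$. If $a=0$, then every $u\in C_c(K)$ is an $L^2(m)$-limit of smooth functions of zero energy, and $\E=0$ by closedness and regularity. Hence $a>0$.

Let $u\in\F\cap C_c(K)$, and let $W$ be the vector measure $(\Gamma\langle u,h_k\rangle)_{k=1,2}$. The matrix of energy measures of $(u,h_1,h_2)$ is non-negative. So for $\xi\in C_c(K;\R^2)$,
\[
\Big|\int\langle\xi,dW\rangle\Big|^2\le a\,\E(u,u)\int\langle\xi,\tau\rangle^2d\mu .
\]
By the Riesz representation theorem, $W=a\,g\,\tau\,\mu$ with $g\in L^2(\mu)$. By locality, $g$ vanishes outside $\supp u$. For $\varphi\in C_c^\infty(\Omega)$, harmonicity and the Leibniz rule give
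\[
0=\big(\E(u\varphi,h_k)\big)_k=a\int(u\,\partial_\tau\varphi+g\varphi)\tau\,d\mu .
\]
By Proposition \ref{P:HW}, $u\in\mathcal C_K$. This proves $(\mathrm U)$.

Conversely, assume $(\mathrm U)$ and let $A$ be a stress. By Lemma \ref{L:forms}, $A+A_K$ belongs to a harmonic form. This form is canonical, so $A+A_K$ is a multiple of $A_K$. Hence $\tr A(K_b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{P:PC} and Theorem \ref{T1}, it remains to prove $(\mathrm{NB})\Rightarrow(\mathrm{PC})$. Suppose that $\Sigma\subset\Lambda$ is a non-peripheral circle. It bounds a disc $\Delta\subset\mathbb D$, and each $D_j$ is contained in $\Delta$ or disjoint from it. Replacing the discs inside $\Delta$ by $\Delta$ itself gives another packing of $\mathbb D$, with residual set $K'\subset K$. Then $A_{K'}$ is a stress on $K$ that charges $\Sigma$ with a positive multiple of arc length. All but countably many points of $\Sigma$ lie in $K_b$, so $(\mathrm{NB})$ fails.
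\end{proof}

\section{Examples}\label{S:ex}

In this section we show that both cases of Theorem \ref{T2} occur among round carpets, and that the theory is specific to the plane. When a group contains reflections, the theorem is applied to its orientation preserving subgroup.

\begin{example}[Kajino's carpets]\label{E:Kaj}
For an integer $N\ge7$, let $\G_N$ be the Coxeter group $[3,3,N]$. It is the symmetry group of the tiling of $\mathbb H^3$ by regular hyperideal tetrahedra with dihedral angle $2\pi/N$. It is convex cocompact, and its limit set $\Lambda$ is a round Sierpi\'nski carpet whose complementary discs correspond to the vertices of the tiling. These are the carpets of \cite[Section 5]{Kajino}. We show that $(\mathrm{PC})$ holds, so that \emph{Kajino's form is the only harmonic form on them, up to a constant}.

Represent round discs by unit spacelike vectors in $\R^{3,1}$. Then $-v$ represents the disc complementary to that of $v$, and disjoint discs satisfy $\langle v,v'\rangle\le-1$. Let $J$ be the $4\times4$ matrix of ones and $c:=\cos(2\pi/N)$. The face normals of a tetrahedron have Gram matrix $(1+c)I-cJ$. Inverting it, we find that the vertices $v_1,\dots,v_4$ have Gram matrix
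\[
(1+a)I-aJ,\qquad a=\frac{c}{2c-1}.
\]
Since $c\ge\cos(2\pi/7)>3/5$, we have $1<a<3$.

Let $\Sigma\subset\Lambda$ be a circle, and let $w$ represent one of its sides. Each complementary disc lies on one side of $\Sigma$. So $w_k:=\langle w,v_k\rangle$ satisfies $|w_k|\ge1$, with the sign indicating the side. The identity $\langle w,w\rangle=1$ reads
\[
1+a=\sum_kw_k^2-\frac a{3a-1}\Big(\sum_kw_k\Big)^2 .
\]
If $w_1,w_2\ge1$ and $w_3,w_4\le-1$, then, as $a/(3a-1)\le\frac12$, the right side is at least
\[
\tfrac12(w_1+w_2)^2+\tfrac12(w_3+w_4)^2-\tfrac12\Big(\sum_kw_k\Big)^2=(w_1+w_2)|w_3+w_4|\ge4 .
\]
This contradicts $a<3$. Thus no tetrahedron has two vertices on each side of $\Sigma$.

Both sides of $\Sigma$ contain discs, and the tiling is connected. So some tetrahedron has one vertex $v$ on one side and three on the other. A tetrahedron that shares with it a face containing $v$ must be split in the same way. By induction, $\Sigma$ separates $v$ from all its neighbours. The stabilizer of $v$ is a cocompact triangle group, so the discs of these neighbours accumulate at every point of the circle of $v$. This circle therefore lies in the closure of both sides of $\Sigma$, and so it equals $\Sigma$.
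\end{example}

\begin{example}[Carpets without uniqueness]
Let $N\ge8$ be even. Consider the group generated by the reflections in the four faces of one tetrahedron of Example \ref{E:Kaj} and in the plane polar to one of its vertices, which is orthogonal to three of the faces. By Poincar\'e's polyhedron theorem this group is convex cocompact. Its limit set is a round carpet, whose complementary discs are the images of the discs of the other three vertices. The circle $\Sigma$ of the chosen vertex is the limit set of a triangle subgroup, so it lies in the carpet. The carpet is symmetric under reflection in $\Sigma$, so $\Sigma$ is not peripheral. By Theorem \ref{T2}, uniqueness fails.
\end{example}

\begin{example}[The Apollonian gasket]
Suppose that a circle $\Sigma$ in the Apollonian packing separates two discs. Then it separates one disc of some mutually tangent triple from the other two. It is then tangent to the boundary of that disc at two points, and so coincides with it. Hence $(\mathrm{PC})$ holds. Since $(\mathrm{FP})$ is a local condition, Theorem \ref{T1} recovers Kajino's uniqueness theorem away from the three outer vertices of the gasket.
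\end{example}

\begin{example}[Sphere packings]
Let $n\ge3$, and let disjoint open balls $B(c_j,r_j)$ cover almost all of a domain in $\R^n$. Fix a non-zero symmetric matrix $\sigma$ with trace zero. On the unit sphere put $\Pi:=I-\n\otimes\n$, $Q:=\langle\sigma\n,\n\rangle$, and
\[
H:=\frac{\Pi\sigma\Pi+Q\,\Pi}{n-2}=\frac{\frac12\nabla^2Q+2Q\,\Pi}{n-2},
\]
where derivatives are intrinsic. Since $\Delta Q=-2nQ$ and $\dv\nabla^2Q=-(n+2)\nabla Q$, we have
\[
\tr H=Q,\qquad\dv H=-\tfrac12\nabla Q=-\Pi\sigma\n .
\]
Hence $\int H\nabla\varphi\,d\mathcal H^{n-1}=\int\varphi\,\sigma\n\,d\mathcal H^{n-1}$ on the sphere. The same identity holds with $\Pi/(n-1)$ and $I$ in place of $H$ and $\sigma$. For small $|t|$ the matrix measure
\[
A_t:=\sum_jr_j\Big(\frac\Pi{n-1}+tH\Big)\mathcal H^{n-1}\big|_{\partial B(c_j,r_j)}
\]
is non-negative, and for every test function $\varphi$ in the domain,
\[
\int dA_t\,\nabla\varphi=\sum_j\int_{B(c_j,r_j)}(I+t\sigma)\nabla\varphi\,dx=0 .
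\]
The proof of Lemma \ref{L:forms} works in every dimension. So the $A_t$ define pairwise non-proportional forms with harmonic coordinates, all with energy carried by the spheres.
\end{example}

\section{Appendix}

The following standard results were used above.

\medskip\noindent\textbf{(A1) Minty's parametrization} \cite{AA}. Let $\psi$ be a finite convex function on $\R^2$. Then $X=(\mathrm{id}+\partial\psi)^{-1}$ is single valued and defined everywhere. Both $X$ and $\mathrm{id}-X$ are $1$-Lipschitz gradients of convex functions. In particular, $DX$ is symmetric and $0\le DX\le I$ wherever it exists.

\medskip\noindent\textbf{(A2) Degree of Lipschitz maps} \cite{FG}. Let $V\subset\R^2$ be bounded and open, let $\Phi:\overline V\to\R^2$ be Lipschitz, and let $\mathcal N\subset V$ be a null set. For almost every $w\notin\Phi(\partial V)$, the set $\Phi^{-1}(w)$ is finite and disjoint from $\mathcal N$, the map $\Phi$ is differentiable with non-zero Jacobian at its points, and $\deg(\Phi,V,w)$ is the sum of the signs of these Jacobians.

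\medskip\noindent\textbf{(A3) Dirichlet forms} \cite[Sections 3.1 and 3.2]{FOT}. Consider a closable, Markovian, strongly local symmetric form whose domain is a dense subalgebra of $C_c(K)$ containing cutoff functions. Its closure is a strongly local regular Dirichlet form. For any strongly local regular Dirichlet form, the locally bounded elements of $\F_{\rm loc}$ are stable under $C^1$ functions, and those with compact support lie in $\F$. Their energy measures are local and satisfy
\[
d\Gamma\langle\varphi(u_1,\dots,u_n),v\rangle=\sum_k\partial_k\varphi(u_1,\dots,u_n)\,d\Gamma\langle u_k,v\rangle .
\]

\medskip\noindent\textbf{(A4) Geometrically finite groups} \cite{Ahl1,Ahl2,BM,Bow}. Let $\G$ be a non-elementary geometrically finite Kleinian group with $\Lambda\ne\widehat\C$.
\begin{itemize}
\item The limit set has area zero.
\item The components $D$ of $\widehat\C\setminus\Lambda$ fall into finitely many orbits, and each $D/\G_D$ has finite hyperbolic area.
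\item There are countably many parabolic fixed points. The parabolic elements fixing such a point $\xi$, together with the identity, act cocompactly on $\Lambda\setminus\{\xi\}$.
\item Every other point $x\in\Lambda\cap\C$ is conical. That is, for some $t_n\to0$ the points $(x,t_n)$ of the upper half-space stay at bounded hyperbolic distance from an orbit of $\G$. Equivalently, there are $t_n\to0$ and $\gamma_n\in\G$ for which the maps \eqref{gn} converge to a M\"obius map.
\end{itemize}

\medskip\noindent\textbf{(A5) Whitney partitions} (see \cite[Section 1.4]{Hor}). Let $\sigma\ge0$ be bounded and $1$-Lipschitz on $\C$, with zero set $Z$. Then $\C\setminus Z$ has a locally finite cover by balls $B_\alpha=B(z_\alpha,\rho_\alpha)$, $\rho_\alpha=\sigma(z_\alpha)/100$, such that the balls $5B_\alpha$ have overlap at most $M$. There is a smooth partition of unity $\chi_\alpha\ge0$ on $\C\setminus Z$ with $\supp\chi_\alpha\subset B_\alpha$ and $|\nabla\chi_\alpha|\le M/\rho_\alpha$. Here $M$ is an absolute constant.

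\medskip\noindent\textbf{(A6) Trace inequality.} Let a ball $B$ of radius $\rho$ meet a circle $C$ of radius at least $\rho$, and let $U\in W^{1,2}(2B)$ be continuous. Then the means of $U$ over $C\cap2B$ and over $2B$ differ by at most $M\|\nabla U\|_{L^2(2B)}$, with an absolute constant $M$. This follows by averaging over the arc the estimate $|U(x)-U_{2B}|\le M\int_{2B}|\nabla U(y)|\,|x-y|^{-1}dy$ of \cite[Lemma 7.16]{GT}, where $U_{2B}$ is the mean over $2B$.

\end{document}
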